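\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Var{\mathbf{Var}}
\def\T{\mathcal{T}}
\def\L{\mathcal{L}}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}

\title[Exact tail asymptotics for heights]{Exact Tail Asymptotics for the Height of Recursive, Preferential Attachment and Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that a random recursive tree has height at most $k$, for all $k$ below the typical range. Chen and Ma had estimated its logarithm up to an unbounded factor. We obtain formulas of the same precision for preferential attachment trees and binary search trees, which answers a question of theirs. On the logarithmic scale the three models behave differently, and the rate for binary search trees has a periodic factor that we prove is not constant. We also find exact upper large deviation asymptotics. The main tool is that $\P(H_n\le k)$ is log-concave in $n$.
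\end{abstract}

\maketitle

\section{Introduction}

Fix $a\in(0,1]\cup\{2\}$ and grow rooted trees $(\T_n)_{n\ge1}$ as follows.
\begin{itemize}
\item At the start there is only the root $v_1$.
\item To pass from $\T_n$ to $\T_{n+1}$, add a vertex $v_{n+1}$. A given vertex that already has $d$ children becomes its parent with probability $(a+(1-a)d)/(n-1+a)$.
\end{itemize}
For $a=1$ this is the random recursive tree. For $a<1$ it is an affine preferential attachment tree, and $a=1/2$ gives the plane-oriented recursive tree. For $a=2$ it is the random binary search tree, with left and right forgotten.

Let $H_n$ be the largest distance from $v_1$ to a vertex of $\T_n$. Let $c_*$ be the zero in $(a,\infty)$ of
\[
J(\theta):=\theta\ln(\theta/a)-\theta+a-1,
\]
and put
\[
q:=e^{-1/c_*},\qquad \chi:=c_*+1-a,\qquad \nu:=\frac{3}{2\chi}.
\]
Thus $c_*=e$ for $a=1$, and $c_*=4.311\ldots$ for $a=2$. It is known that $H_n/\ln n\to c_*$ \cite{Dev86,Pit94} and that $H_n-c_*(\ln n-\nu\ln\ln n)$ is tight \cite{Ree03,Drm03,ABF13,PS22}. For recursive trees, Chen and Ma proved the following large deviation estimates.

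\begin{theorem*}[{\cite[Theorems 1.1 and 1.2]{CM26}}]
Let $a=1$ and $0<\alpha<1$. Then
\[
\P(H_n\le\alpha e\ln n)=\exp\big(-\omega_\alpha(n)\,n^{1-\alpha}(\ln n)^{-3/(2e)}\big),
\]
where $\omega_\alpha(n)\to\infty$ more slowly than every fixed iterate of the logarithm. For $\theta>e$ one has $\P(H_n\ge\theta\ln n)=n^{-J(\theta)+o(1)}$.
\end{theorem*}

They left open the order of $\omega_\alpha$, and asked for the decay rates in the other two models \cite[Question 2]{CM26}. We address a stronger question.

\begin{question}[Exact asymptotics]
In each of the three models, what is $\P(H_n\le k)$ itself, up to a factor $1+o(1)$, throughout the lower tail?
\end{question}

Let $\phi(y):=(1+(a-1)y)^{a/(a-1)}$, read as $e^y$ when $a=1$, and define
\begin{equation}\label{eq:rec}
F_{-1}:=0,\qquad F_k(z):=\phi\Big(\int_0^zF_{k-1}\Big),\qquad \lambda_k:=F_k(1)^{1/a}.
\end{equation}
We shall see that $\lambda_k\sim Kk^\nu q^{-k}$ for a constant $K=K(a)>0$. The size of a lower deviation is measured by
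\[
t:=n/\lambda_k .
\]
As $n\to\infty$, the condition $t\to\infty$ is equivalent to $k-c_*(\ln n-\nu\ln\ln n)\to-\infty$. It therefore covers the whole lower tail, from bounded $k$ to the edge of the typical range.

\begin{theorem}\label{thm:exact}
Let $n\to\infty$, and let $k=k_n\ge1$ be any integers with $t\to\infty$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $a=1$, or that $a=2$ and $2^{k+1}-n\to\infty$. Let $r>0$ solve $rF_k'(r)=nF_k(r)$, and put $\sigma^2:=(r\frac{\dif}{\dif r})^2\ln F_k(r)$. Then
\[
\P(H_{n+1}\le k)\sim\frac{F_k(r)\,r^{-n}}{n^{a-1}\sqrt{2\pi\sigma^2}} .
\]
\item Suppose that $a<1$. Put $b:=a/(1-a)$, and let $\rho_k>0$ solve $(1-a)\int_0^{\rho_k}F_{k-1}=1$. Then
\[
\P(H_{n+1}\le k)\sim\frac{\Gamma(a)}{\Gamma(b)}\,
\frac{n^{b-a}\,\rho_k^{-n}}{\big((1-a)\rho_kF_{k-1}(\rho_k)\big)^{b}} .
\]
\end{enumerate}
\end{theorem}

A binary tree of height $k$ has fewer than $2^{k+1}$ vertices. So the extra condition for $a=2$ excludes only trees that are within boundedly many vertices of being complete.

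Next we evaluate the exponents. Let $\Phi$ be the unique power series satisfying
\begin{equation}\label{eq:Phi}
\Phi(x)=\phi\Big(q^{a-1}\int_0^{qx}\Phi\Big),
\end{equation}
and let $x_*$ be its radius of convergence. Write $\ln^*t$ for the number of logarithms needed to bring $t$ to a value at most $1$. For $a=2$, put $\kappa:=c_*\ln2\approx2.988$ and $\gamma:=\kappa/(\kappa-1)\approx1.503$, and define
\begin{equation}\label{eq:Lambda}
\Lambda(y):=\lim_{i\to\infty}2^{-i}\ln\Phi(q^{-i}y),\qquad I(\tau):=\sup_{y\ge0}\{\tau y-\Lambda(y)\}.
\end{equation}

\begin{theorem}\label{thm:rates}
Let $n\to\infty$ and $t\to\infty$.
\begin{enumerate}[\upshape(i)]
\item If $a<1$ and $k\to\infty$, then $0<x_*<\infty$ and $-\ln\P(H_n\le k)\sim x_*t$.
\item If $a=1$ and $\ln^*n=o(k)$, then
\[
-\ln\P(H_n\le k)\sim e^{1/e}\,t\,\Phi^{-1}(t)\asymp t\,e^{(\ln^*t)/e}.
\]
\item If $a=2$ and $n=o(2^k)$, then
\[
-\ln\P(H_n\le k)\sim I\Big(t\,\Big[\frac{k\ln(2q)}{\ln(2^k/n)}\Big]^{\nu}\Big).
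\]
Here $I(\tau)=\tau^\gamma\,\Omega(\ln\tau)$, where $\Omega$ is positive, continuous and $\ln(2q)$-periodic. The function $\Omega$ is not constant.
\end{enumerate}
\end{theorem}

Our last result concerns tall trees.

\begin{theorem}\label{thm:upper}
There is a positive continuous function $A$ on $(c_*,\infty)$, given in \eqref{eq:A}, such that
\[
\P(H_n\ge k)\sim A(\theta)\,\frac{n^{-J(\theta)}}{\sqrt{\ln n}},
\]
uniformly over integers $k$ with $\theta:=k/\ln n$ in a compact subset of $(c_*,\infty)$.
\end{theorem}

\begin{remark}
Take $k=\lfloor\alpha c_*\ln n\rfloor$ with $0<\alpha<1$. Then $t\asymp n^{1-\alpha}(\ln n)^{-\nu}$, and
\[
-\ln\P(H_n\le\alpha c_*\ln n)\asymp
\begin{cases}
t&\text{if }a<1,\\
t\,e^{(\ln^*n)/e}&\text{if }a=1,\\
t^{\gamma}&\text{if }a=2\text{ and }\alpha>1/\kappa .
\end{cases}
\]
For $a=2$ and $\alpha<1/\kappa$ the event is eventually empty. For $a=1$, writing $\{\cdot\}$ for the fractional part, we get
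\[
\omega_\alpha(n)\sim K^{-1}(\alpha e)^{-3/(2e)}\,e^{(1+\{\alpha e\ln n\})/e}\,\Phi^{-1}(t).
\]
Theorem \ref{thm:upper} also closes the polylogarithmic gap in \cite[Proposition 3.1]{CM26}.
\end{remark}

\subsection{Related work, comments, and questions}
The recursion \eqref{eq:rec} belongs to the theory of increasing trees \cite{BFS92}. Drmota \cite{Drm03,Drm09} used it to describe $H_n$ in its typical range. The normalization by $F_k(1)$ and delay equations such as \eqref{eq:Phi} come from his work. We derive the form of this typical behaviour that we need (Proposition \ref{prop:scale}) from A\"id\'ekon's theorem \cite{Aid13}; for binary search trees see also \cite{Cor17}.

Theorem \ref{thm:exact}(i) is a formula of Hayman's type \cite{Hay56}. For $a=1$ it is Stirling's formula when $k=1$, and the asymptotic formula for the Bell numbers \cite{MW55} when $k=2$. The difficulty is uniformity in $k$.

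For binary search trees, Knessl and Szpankowski \cite{KS02} obtained expansions in the various ranges of $k$ by matched asymptotics, under assumptions on the form of the expansions. They predict a doubly exponential left tail. Theorem \ref{thm:rates}(iii) proves such a law and shows that its coefficient cannot be a constant. Periodic factors of this kind are familiar for Galton--Watson processes \cite{BB93}. Deviations of the maximum of a branching random walk are studied in \cite{CH20,Luo25}. As explained in \cite{CM26}, such results do not transfer directly to trees of a given size.

Our main tool is the log-concavity of $\P(H_n\le k)$ in $n$. For $a=1$ it can also be deduced from a theorem of Bender and Canfield \cite{BC96}. Our proof counts sign changes, an idea related to Drmota's intersection property. The use of log-concavity to turn a central limit theorem into a local one goes back to Bender \cite{Ben73}.

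Two cases are not treated here.

\begin{question}
Does Theorem \ref{thm:exact}(i), with $n^{a-1}/\Gamma(a)$ in place of $n^{a-1}$, extend to $d$-ary increasing trees, where $a=d/(d-1)$ and $d\ge3$? What replaces Theorem \ref{thm:upper} when $\theta\to c_*$?
\end{question}

\section{Lower Large Deviations}

Positive constants $c,C$ may depend on $a$ and change from line to line. A log-concave sequence is always nonnegative, with an interval as its support. Put
\[
w_n(s):=[z^n](1-z)^{-s}\sim\frac{n^{s-1}}{\Gamma(s)},\qquad p_k(n):=\P(H_{n+1}\le k),\qquad U_k:=F_k^{1/a}.
\]
Let $T$ be an increasing tree on $n+1$ vertices, in which $v$ has $d(v)$ children. Since $\phi^{(d)}(0)=\prod_{0\le i<d}(a+(1-a)i)$, we have $\P(\T_{n+1}=T)=\prod_v\phi^{(d(v))}(0)/(n!\,w_n(a))$. Splitting $T$ at its root gives
\begin{equation}\label{eq:gf}
F_k(z)=\sum_{n\ge0}w_n(a)\,p_k(n)\,z^n .
\end{equation}
Theorems \ref{thm:exact} and \ref{thm:rates} rest on two propositions, proved in Sections \ref{sec:lc} and \ref{sec:scale}.

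\begin{proposition}\label{prop:lc}
For every $k\ge0$, the sequence $(p_k(n))_{n\ge0}$ is log-concave.
\end{proposition}

\begin{proposition}\label{prop:scale}
We have $\lambda_k\sim Kk^\nu q^{-k}$ for some $K\in(0,\infty)$. The radius $x_*$ is positive, and
\[
\Phi_k(x):=\lambda_k^{-a}F_k(1+x/\lambda_k)\longrightarrow\Phi(x)
\]
locally uniformly in the disc $|x|<x_*$. In this disc $\Phi(x)=\int_0^\infty e^{xu}g(u)\dif u$ for a probability density $g$. If $a\ge1$, then $x_*=\infty$. If $a<1$, then $x_*<\infty$, the radius of convergence of $F_k$ is $\rho_k$, and
\[
\infty=:\rho_0>\rho_1>\rho_2>\dots>1,\qquad \lambda_k(\rho_k-1)\to x_* .
\]
\end{proposition}

In particular $q_k:=\lambda_{k-1}/\lambda_k$ lies in $[c,1]$ and tends to $q$. Splitting the integral in \eqref{eq:rec} at $1$ gives
\begin{equation}\label{eq:Phik}
\Phi_k(x)=\phi\Big(q_k^{a-1}\int_0^{q_kx}\Phi_{k-1}\Big).
\end{equation}
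We also need two standard facts, whose proofs are in the appendix.

\begin{lemma}\label{lem:moments}
Let $X\ge0$ be integer-valued with a log-concave law, mean $m$ and variance $v$. Put $s:=1+\sqrt v$. Then
\[
\P(X=l)\le\frac Cs\,e^{-|l-m|/(Cs)},\qquad \E|X-m|^3\le Cvs,\qquad s\le C(1+m).
\]
\end{lemma}

\begin{lemma}\label{lem:local}
Let $h_n$ be log-concave sequences and let $\sigma_n\to\infty$. Suppose that the measures $\sigma_n^{-1}\sum_mh_n(m)\delta_{(m-n)/\sigma_n}$ converge vaguely, in a neighbourhood of $0$, to a measure with a positive continuous density $h$. Then $h_n(n)\to h(0)$.
\end{lemma}

For $a\ge1$ and $u>0$, define $Z_k(u)$ by
\[
\P(Z_k(u)=m)=w_m(a)p_k(m)u^m/F_k(u).
\]
This law is log-concave by Proposition \ref{prop:lc}, and its mean increases with $u$. Proposition \ref{prop:scale} gives, for all $k$ and $0\le y\le Y$,
\begin{equation}\label{eq:mean}
\E Z_k(1+y/\lambda_k)=(\lambda_k+y)\Phi_k'(y)/\Phi_k(y)\le C_Y\lambda_k .
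\end{equation}
In Theorem \ref{thm:exact}(i), the variable $Z:=Z_k(r)$ has mean $n$ and variance $\sigma^2$. Since $t\to\infty$, the bound \eqref{eq:mean} forces
\begin{equation}\label{eq:far}
\lambda_k(r-1)\to\infty .
\end{equation}
The theorem asserts that $\P(Z=n)\sim(2\pi\sigma^2)^{-1/2}$. By Lemma \ref{lem:local}, it is enough to prove
\begin{equation}\label{eq:clt}
\sigma\to\infty\qquad\text{and}\qquad (Z-n)/\sigma\Rightarrow\mathcal N(0,1).
\end{equation}
We prove Theorem \ref{thm:rates} for $p_k(n)$. This suffices, because its right-hand sides change by a factor $1+o(1)$ when $n$ is replaced by $n+1$.

\subsection{Proof of Theorems \ref{thm:exact} and \ref{thm:rates} for recursive trees}
Here $a=1$ and $F_k'=F_{k-1}F_k$.

\begin{proof}[Proof of Theorem \ref{thm:exact}(i) for $a=1$]
We have $\ln F_k(z)=\sum_{l\ge1}p_{k-1}(l-1)z^l/l$. So $Z$ is compound Poisson with jump measure $\pi(l)=p_{k-1}(l-1)r^l/l$. Moreover $n=rF_{k-1}(r)$, and $l\pi(l)/n$ is the law of $1+Z_{k-1}(r)$. This law is log-concave with mean $\mu:=1+rF_{k-2}(r)$. Hence $\sigma^2=n\mu\to\infty$, and $\sum_ll^3\pi(l)\le Cn\mu^2$ by Lemma \ref{lem:moments}. It follows that
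\[
\ln\E\,e^{\mathrm iu(Z-n)/\sigma}=-u^2/2+O\big(|u|^3\sqrt{\mu/n}\big).
\]
It remains to show that $\mu/n\to0$. For $k=1$ we have $\mu=1$. For $k\ge2$, the function $F_{k-2}/F_{k-1}=-(1/F_{k-1})'$ has logarithmic derivative $F_{k-3}-F_{k-2}\le0$, so it is nonincreasing. Its integral over $[1,r]$ is at most $1/\lambda_{k-1}$. By \eqref{eq:far},
\[
\frac\mu n=\frac1n+\frac{F_{k-2}(r)}{F_{k-1}(r)}\le\frac1n+\frac1{\lambda_{k-1}(r-1)}\to0 .
\]
This proves \eqref{eq:clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(ii)]
\underline{\textit{Step 1.}} On $[1,r]$ we have $F_{k-1}\le F_{k-1}'/\lambda_{k-2}$. Therefore
\[
0\le\ln(F_k(r)/\lambda_k)=\int_1^rF_{k-1}\le n/\lambda_{k-2}\le Ct .
\]
Also $\lambda_{k-2}\le\mu\le n$ for large $n$, so $\ln(\sigma/\lambda_k)=O(\ln t)$. Theorem \ref{thm:exact}(i) now gives
\begin{equation}\label{eq:nlogr}
-\ln p_k(n)=n\ln r+O(t).
\end{equation}

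\underline{\textit{Step 2.}} We estimate the growth of $\Phi$. For $x\ge0$ we have $\ln\Phi(x/q)=\int_0^x\Phi$. Thus $\Phi((x+1)/q)\ge e^{\Phi(x)}$, and iteration gives $\ln^*\Phi(Cq^{-i})\ge i$. In the other direction, $\Phi'\ge q\Phi$ and $q>1/2$, so $\ln\Phi(x/q)\le2\Phi(x)$. Hence $4\Phi(x/q)\le e^{4\Phi(x)}$, and $\ln^*\Phi(q^{-i})\le i+C$. Together these give $\Phi^{-1}(t)\asymp q^{-\ln^*t}=e^{(\ln^*t)/e}$.

\underline{\textit{Step 3.}} We locate $r$. Put $x:=\Phi^{-1}(t)$. By Step 2, $x\to\infty$ and $x=e^{o(k)}$. So we can choose $j<k$ with $j\sim k$ and $\lambda_{k-1}/\lambda_j\ge2x$. Fix a small $\varepsilon>0$, and put
\[
\eta_i^\pm:=(1\pm\varepsilon)\frac{\lambda_jq^j}{\lambda_iq^i},\qquad j\le i\le k .
\]
By Proposition \ref{prop:scale}, $\eta_i^\pm\to1\pm\varepsilon$ uniformly in $i$. We claim that, for large $n$,
\begin{equation}\label{eq:sandwich}
\Phi(\eta_i^-y)\le\Phi_i(y)\le\Phi(\eta_i^+y)\qquad\text{for }0\le y\le\lambda_i/\lambda_j .
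\end{equation}
For $i=j$ this holds because $\Phi_j'/\Phi'\to1$ uniformly on $[0,1]$ and $\Phi'$ is increasing. If it holds for $i-1$, then \eqref{eq:Phik} and $\eta^+_{i-1}\ge1$ give
\[
\ln\Phi_i(y)\le\int_0^{q_iy}\Phi(\eta_{i-1}^+u)\dif u=\frac{\ln\Phi(\eta_i^+y)}{\eta_{i-1}^+}\le\ln\Phi(\eta_i^+y).
\]
The lower bound follows in the same way from $\eta^-_{i-1}\le1$. This proves \eqref{eq:sandwich}.

Write $r=1+y/\lambda_{k-1}$. The equation for $r$ becomes
\[
(1+y/\lambda_{k-1})\,q_k\,\Phi_{k-1}(y)=t .
\]
Fix $\delta\in(0,1)$ and take $\varepsilon$ small compared with $\delta$. Since $\ln\Phi$ is convex and vanishes at $0$, \eqref{eq:sandwich} yields
\[
\Phi_{k-1}((1-\delta)x)\le t^{1-\delta/2},\qquad \Phi_{k-1}((1+\delta)x)\ge t^{1+\delta/2}.
\]
As $x/\lambda_{k-1}\to0$, we conclude that $y\sim x$. Hence $n\ln r\sim nx/\lambda_{k-1}\sim e^{1/e}tx$, and \eqref{eq:nlogr} finishes the proof.
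\end{proof}

\subsection{Proof of Theorems \ref{thm:exact} and \ref{thm:rates} for preferential attachment trees}

\begin{proof}
Let $a<1$ and put $R_k:=(1-a)\rho_kF_{k-1}(\rho_k)$. By passing to subsequences, we may assume that $k$ is constant or tends to infinity. For fixed $y>0$ we have
\[
F_{k-1}(\rho_ke^{-y/n})\sim F_{k-1}(\rho_k).
\]
For constant $k$ this is continuity at $\rho_k<\rho_{k-1}$. For $k\to\infty$ it follows from Proposition \ref{prop:scale}, since both arguments are $1+(qx_*+o(1))/\lambda_{k-1}$. Consequently
\[
F_k(\rho_ke^{-y/n})=\Big((1-a)\int_{\rho_ke^{-y/n}}^{\rho_k}F_{k-1}\Big)^{-b}\sim(R_ky/n)^{-b}.
\]
Convergence of Laplace transforms on $(0,\infty)$ implies vague convergence of the measures \cite[XIII.1]{Fel71}. By \eqref{eq:gf},
\[
(R_k/n)^b\sum_mw_m(a)p_k(m)\rho_k^m\,\delta_{m/n}\longrightarrow\frac{u^{b-1}}{\Gamma(b)}\dif u .
\]
Now $w_m(a)/w_n(a)\sim(m/n)^{a-1}$, uniformly for $m/n\in[1/2,3/2]$. Apply Lemma \ref{lem:local}, with $\sigma_n=n$, to the log-concave sequence
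\[
h_n(m):=n(R_k/n)^bw_n(a)\,p_k(m)\rho_k^m .
\]
It gives $h_n(n)\to1/\Gamma(b)$, which is Theorem \ref{thm:exact}(ii).

If $k\to\infty$, then $R_k\sim(1-a)q^a\Phi(qx_*)\lambda_k^a$. Since $ab=b-a$, we get $p_k(n)\asymp t^{b-a}\rho_k^{-n}$. Finally $n\ln\rho_k\sim x_*t$, and Theorem \ref{thm:rates}(i) follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:exact} and \ref{thm:rates} for binary search trees}
Let $a=2$. Then $U_0=1$ and
\begin{equation}\label{eq:U}
U_k(z)=1+\int_0^zU_{k-1}^2=1+\sum_{m\ge0}p_{k-1}(m)z^{m+1}.
\end{equation}
This polynomial has degree $2^k-1$ and positive, log-concave coefficients. By Proposition \ref{prop:scale}, the functions $\Psi_k(x):=U_k(1+x/\lambda_k)/\lambda_k$ converge locally uniformly to the entire function $\Psi(x):=1+q\int_0^{qx}\Phi$, and $\Psi^2=\Phi$.

For $r>0$, let $V_k$ have generating function $U_k(rz)/U_k(r)$. Then $Z_k(r)$ is a sum of two independent copies of $V_k$. Write $m_k=m_k(r)$ and $v_k$ for the mean and variance of $V_k$, and put
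\[
M_k:=1+m_k,\qquad \epsilon_k:=\sqrt{1+v_k}\,/M_k .
\]
Let $V_k^*$ be the size-biased version of $V_k$. For $k\ge1$, the equation $U_k'=U_{k-1}^2$ gives
\begin{equation}\label{eq:bias}
m_k=\frac{rU_{k-1}(r)^2}{U_k(r)},\qquad V_k^*\overset{\mathrm d}=1+V_{k-1}+V_{k-1}',
\end{equation}
where $V'_{k-1}$ is an independent copy of $V_{k-1}$. Taking the mean and the variance of $V_k^*$, we get
\begin{equation}\label{eq:mv}
2M_{k-1}=M_k+\frac{v_k}{m_k},\qquad
2v_{k-1}=v_k+\frac{\E(V_k-m_k)^3}{m_k}-\frac{v_k^2}{m_k^2}.
\end{equation}

The first lemma implies that size-biasing has little effect, so that \eqref{eq:bias} can be iterated.

\begin{lemma}\label{lem:conc}
For $r>1$, let $j=j(r)$ be the least integer with $\lambda_j\min(1,r-1)\ge16$. Uniformly in $r>1$ and $k\ge j$,
\[
m_k\asymp2^{k-j}\lambda_j,\qquad \epsilon_k^2\le C(3/5)^{k-j},\qquad |2v_{k-1}-v_k|\le C\epsilon_kv_k .
\]
\end{lemma}

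\begin{lemma}\label{lem:Lambda}
The limit $\Lambda$ in \eqref{eq:Lambda} exists. It is convex and nondecreasing, with $\Lambda(y/q)=2\Lambda(y)$ and $\Lambda(y)\asymp y^\kappa$. As $j\to\infty$ and $k-j\to\infty$,
\[
2^{j-k}\ln\big(F_k(1+y/\lambda_j)/\lambda_j^2\big)\to\Lambda(y).
\]
Both limits are locally uniform in $y\ge0$.
\end{lemma}

\begin{lemma}\label{lem:osc}
The function $\Lambda(y)/y^\kappa$ is not constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exact}(i) for $a=2$, admitting Lemma \ref{lem:conc}]
Let $r$ be the saddle point and let $j=j(r)$. Then $n=2m_k$ and $\sigma^2=2v_k$. We have $k\to\infty$, so \eqref{eq:far} gives $k-j\to\infty$. By Lemma \ref{lem:conc}, there is a constant $i_0$ such that
\begin{equation}\label{eq:vk}
v_l\asymp2^{l-j}v_{j+i_0}\qquad\text{for all }l\ge j+i_0 .
\end{equation}

We first show that $v_k\to\infty$. By passing to subsequences, we may assume that $j\to\infty$ or that $j$ is constant.

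If $j\to\infty$, then $\lambda_j(r-1)\in[16,C]$. We have
\[
v_l=m_l+r^2\lambda_l^2(\ln\Psi_l)''(\lambda_l(r-1)),
\]
and $(\ln\Psi)''>0$ by the integral representation of $\Phi$. So $v_{j+i_0}\asymp\lambda_j^2$, and
\begin{equation}\label{eq:sizes}
n\asymp2^{k-j}\lambda_j,\qquad\sigma^2\asymp2^{k-j}\lambda_j^2 .
\end{equation}

Now let $j$ be constant. For each fixed $l\ge1$ we have $v_l\asymp1/r$ on $r\ge1$, since $U_l$ is a fixed polynomial with positive coefficients. With \eqref{eq:vk} and Lemma \ref{lem:conc}, this gives $v_l\asymp2^l/r$ and $m_l\asymp2^l$ for all $l\ge1$. By \eqref{eq:mv},
\[
2^k-1-n/2=2^k-M_k=\sum_{l=1}^k2^{k-l}\frac{v_l}{m_l}\le C\frac{2^k}r\le Cv_k .
\]
The left side tends to infinity by assumption. So $v_k\to\infty$ in both cases.

We turn to the central limit theorem. Fix $i\ge1$. The total variation distance between $V_l$ and $V_l^*$ is $\frac12\E|V_l/m_l-1|\le C\epsilon_l$, which tends to $0$ for $k-i\le l\le k$. Applying \eqref{eq:bias} through $i$ generations, we find that $V_k$ is within $o(1)$ in total variation of
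\[
S:=2^i-1+\sum_{h=1}^{2^i}V_{k-i}^{(h)},
\]
where the summands are independent copies of $V_{k-i}$. By Lemma \ref{lem:conc} and \eqref{eq:mv},
\[
\Var S=2^iv_{k-i}\sim v_k,\qquad \E S-m_k=\sum_{l=k-i+1}^k2^{k-l}\frac{v_l}{m_l}=o(\sqrt{v_k}).
\]
Since $v_{k-i}\to\infty$, Lemma \ref{lem:moments} eventually bounds the normalized third absolute moment of $V_{k-i}$ by an absolute constant. By the Berry--Esseen inequality, the distribution function of $(V_k-m_k)/\sqrt{v_k}$ is within $C2^{-i/2}+o(1)$ of the standard normal one. Letting $i\to\infty$ proves \eqref{eq:clt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}(iii), admitting Lemmas \ref{lem:conc}--\ref{lem:osc}]
By Lemma \ref{lem:Lambda}, $I$ is finite, positive and convex on $(0,\infty)$, and $I(2q\tau)=2I(\tau)$. As $(2q)^\gamma=2$, this gives the stated form of $I$. If $\Omega$ were constant, Legendre duality would make $\Lambda$ a multiple of $y^\kappa$, contrary to Lemma \ref{lem:osc}.

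Since $n\asymp2^{k-j}\lambda_j$, the assumption $n=o(2^k)$ forces $j\to\infty$. Theorem \ref{thm:exact}(i) and \eqref{eq:sizes} give
\[
-\ln p_k(n)=\max_{y\ge0}\Big\{n\ln(1+y/\lambda_j)-\ln\big(F_k(1+y/\lambda_j)/\lambda_j^2\big)\Big\}+O(k-j),
\]
where the maximum is attained at $y=\lambda_j(r-1)\in[16,C]$. Put $\tau:=n/(2^{k-j}\lambda_j)\asymp1$. After division by $2^{k-j}$, the expression in braces is $\tau y-\Lambda(y)+o(1)$, locally uniformly in $y$. The supremum defining $I(\tau)$ is also attained in a fixed compact set. Therefore
\[
-\ln p_k(n)\sim2^{k-j}I(\tau)=I(nq^{k-j}/\lambda_j).
\]
Proposition \ref{prop:scale} gives $nq^{k-j}/\lambda_j\sim t(k/j)^\nu$. It also gives $2^k/n\asymp(2q)^jj^{-\nu}$, so $j\sim\ln(2^k/n)/\ln(2q)$. The result follows because $\ln\Omega$ is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
\underline{\textit{Step 1.}} For $u\ge1$ and $k\ge1$, \eqref{eq:bias} gives
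\begin{equation}\label{eq:mlow}
m_k(u)\ge m_k(1)=\lambda_{k-1}^2/\lambda_k\ge c\lambda_k .
\end{equation}
We show that, for any $j$ with $\lambda_j\ge16$ and any $k\ge j$,
\begin{equation}\label{eq:growth}
U_k(1+16/\lambda_j)\ge c\lambda_k\,2^{2^{k-j}}.
\end{equation}
Put $Q_k(u):=uU_k(u)/(4M_k(u))$. By \eqref{eq:bias} and $m_k\le M_k\le2M_{k-1}$,
\[
Q_k(u)=\frac{u^2U_{k-1}(u)^2}{4m_k(u)M_k(u)}\ge Q_{k-1}(u)^2 .
\]
The mean value theorem for $1/U_j$ gives $u\in(1,1+16/\lambda_j)$ with $U_j'(u)/U_j(u)^2\le1/16$. For this $u$,
\[
\frac1{Q_j(u)}=\frac4{uU_j(u)}+\frac{4U_j'(u)}{U_j(u)^2}\le\frac12 .
\]
Hence $Q_k(u)\ge2^{2^{k-j}}$. Since $u\le2$, this and \eqref{eq:mlow} imply \eqref{eq:growth}.

\underline{\textit{Step 2.}} Now take $j=j(r)$, so that $1+16/\lambda_j\le r$. By \eqref{eq:growth},
\[
2^{k-j}\ln2-C\le\int_1^{1+16/\lambda_j}\frac{m_k(u)}u\dif u\le\frac{16\,m_k(r)}{\lambda_j}.
\]
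Using \eqref{eq:mlow} when $k-j$ is bounded, we get $m_k\ge c2^{k-j}\lambda_j$ for all $k\ge j$.

For the upper bound, use $M_k\le2^{k-j}M_j$. If $r\ge2$, then $j$ is an absolute constant and $M_j\le2^j$. If $r<2$, then $\lambda_j(r-1)\le C$ by minimality of $j$, and \eqref{eq:mean} gives $M_j\le C\lambda_j$. This proves the first assertion.

\underline{\textit{Step 3.}} For $k\ge j$ we have $M_k\asymp m_k$, and $\epsilon_k\le C$ by Lemma \ref{lem:moments}. The third assertion now follows from \eqref{eq:mv} and the third moment bound in that lemma. Also, by Step 2,
\[
\prod_{l=j+1}^k\Big(1+\frac{v_l}{m_lM_l}\Big)=\frac{2^{k-j}M_j}{M_k}\le C,\qquad\text{and so}\qquad\sum_{l\ge j}\epsilon_l^2\le C .
\]
Let $k>j$. Lemma \ref{lem:moments} shows that $\P(V_k^*=l)=l\,\P(V_k=l)/m_k\le C/\sqrt{1+v_k}$ for every $l$. Since $\Var V_k^*=2v_{k-1}$, Chebyshev's inequality shows that some atom of $V_k^*$ has mass at least $c/\sqrt{1+v_{k-1}}$. Hence $\epsilon_k\le C\epsilon_{k-1}$.

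Suppose that $\epsilon_{k-1}\le\delta$, where $\delta$ is a small constant. Then $\epsilon_k\le C\delta$, so
\[
v_k\le(2+C\delta)v_{k-1},\qquad M_k\ge(2-C\delta)M_{k-1}.
\]
For $\delta$ small enough this gives $\epsilon_k^2\le\frac35\epsilon_{k-1}^2$. The bound on $\sum\epsilon_l^2$ provides some $l\in[j,j+C\delta^{-2}]$ with $\epsilon_l\le\delta$. The second assertion follows by induction from that $l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
Let $0\le y\le Y$ and $u:=1+y/\lambda_j$, and put $G_l:=\ln(F_l(u)/\lambda_j^2)$. By \eqref{eq:bias},
\[
G_l=2G_{l-1}-2\ln\frac{m_l(u)}{u\lambda_j}.
\]
For $l>j$, the bounds \eqref{eq:mlow}, \eqref{eq:mean} and $M_l\le2M_{l-1}$ give $c\lambda_j\le m_l(u)\le C_Y2^{l-j}\lambda_j$. Summing over $l$, we obtain
\[
|2^{j-k}G_k-2^{-i}G_{j+i}|\le C_Y(i+1)2^{-i}\qquad\text{for }k\ge j+i .
\]
For fixed $i$ and $j\to\infty$, we have $G_{j+i}\to\ln(q^{-2i}\Phi(q^{-i}y))$ uniformly on $[0,Y]$. Letting $j\to\infty$ with $k-j$ fixed shows that the sequence in \eqref{eq:Lambda} is uniformly Cauchy. The same inequality then gives the second limit.

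Convexity, monotonicity and $\Lambda(y/q)=2\Lambda(y)$ follow from \eqref{eq:Lambda}. By \eqref{eq:growth}, $\Lambda(16)>0$. Since $q^\kappa=1/2$, we get $\Lambda(y)\asymp y^\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Suppose that $\Lambda(y)=2Dy^\kappa$ with $D>0$. Then $\ln\Psi(x)\sim Dx^\kappa$ as $x\to\infty$. By convexity, $\ell:=\Psi'/\Psi\sim D\kappa x^{\kappa-1}$. Recall that
\begin{equation}\label{eq:Psi}
\Psi'(x)=q^2\Psi(qx)^2 .
\end{equation}
The integral representation of $\Phi=\Psi^2$ gives $|\Psi(z)|\le\Psi(\operatorname{Re}z)$, and $|\Psi|\le1$ in the left half-plane. We construct a solution of \eqref{eq:Psi} that violates the last bound, and then show that it equals $\Psi$.

\underline{\textit{Step 1.}} Put
\[
(\mathcal Rf)(w):=f(w)+\frac{(\kappa-1)wf(w)-\kappa w^2f'(w)}{D\kappa}.
\]
Consider the analytic functions $f$ on $|w|<\varepsilon$ with $f(0)=1$ and $|f-1|\le1/2$, under the supremum norm. By Cauchy's estimate, the linear map $f\mapsto(\mathcal Rf-f)(\cdot/2)$ has norm $O(\varepsilon)$. The square root is $0.8$-Lipschitz on $|z-1|\le0.6$. So for small $\varepsilon$ the map $f\mapsto\sqrt{(\mathcal Rf)(\cdot/2)}$ is a contraction of this set into itself. Its fixed point is real on the real axis and satisfies $f(2w)^2=(\mathcal Rf)(w)$.

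Differentiating and using $q^\kappa=1/2$, we see that
\[
\widetilde\Psi(x):=4D\kappa\,x^{\kappa-1}e^{Dx^\kappa}f(x^{-\kappa})
\]
solves \eqref{eq:Psi} for large $|x|$ with $|\arg x|<\pi$. Its logarithmic derivative $\tilde\ell$ also satisfies $\tilde\ell\sim D\kappa x^{\kappa-1}$.

\underline{\textit{Step 2.}} For large real $x$, put $h:=\ln(\Psi/\widetilde\Psi)$. By \eqref{eq:Psi},
\[
2h(x)=h(x/q)+\ln\frac{\ell(x/q)}{\tilde\ell(x/q)} .
\]
Since $h(x)=o(x^\kappa)$, iteration gives $h(x)=\sum_{i\ge1}2^{-i}\ln\big(\ell(q^{-i}x)/\tilde\ell(q^{-i}x)\big)$. This tends to $0$ as $x\to\infty$. So $\Delta:=\Psi/\widetilde\Psi-1$ tends to $0$ along the positive axis. Again by \eqref{eq:Psi},
\begin{equation}\label{eq:Delta}
2\Delta(qx)+\Delta(qx)^2=\Delta(x)+\Delta'(x)/\tilde\ell(x).
\end{equation}

\underline{\textit{Step 3.}} Suppose that $\Delta\not\equiv0$. For large $i$, put
\[
s_i:=\sum_{l=1}^i2^{-l/2}<3,\qquad W_i:=q^{-i}[5-s_i,5+s_i],\qquad\eta_i:=\max_{W_i}|\Delta| .
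\]
Then $\eta_i>0$ and $\eta_i\to0$. Let $x\in q^{-1}W_{i-1}$, and consider the disc with centre $x$ and radius $d_i:=q^{-i}2^{-i/2}$. Its real diameter lies in $W_i$. In this disc $\operatorname{Re}(z^\kappa)=(\operatorname{Re}z)^\kappa+O(1)$, because $x^{\kappa-2}d_i^2\le C$. Hence $|\widetilde\Psi(z)|\ge c\,\widetilde\Psi(\operatorname{Re}z)$, and so $|\Delta|\le C$ there.

Apply the two-constants theorem in each half-disc. The harmonic measure of the semicircle, seen from $z$, is at most $C|z-x|/d_i$. Thus $|\Delta(z)|\le\eta_i(C/\eta_i)^{C|z-x|/d_i}$. Cauchy's estimate on the circle of radius $d_i/\ln(1/\eta_i)$ gives
\[
|\Delta'(x)|\le Cd_i^{-1}\eta_i\ln(1/\eta_i).
\]
Since $d_i\tilde\ell(x)\asymp2^{i/2}$, equation \eqref{eq:Delta} yields
\[
\eta_{i-1}\le\eta_i\big(1+C2^{-i/2}\ln(1/\eta_i)\big).
\]
Taking logarithms, $(1-C2^{-i/2})\ln(1/\eta_i)\le\ln(1/\eta_{i-1})$. So $\ln(1/\eta_i)$ is bounded, which contradicts $\eta_i\to0$.

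Therefore $\Psi=\widetilde\Psi$ for large $|x|$ with $|\arg x|<\pi$. As $2<\kappa<4$, the ray $\arg x=2\pi/\kappa$ lies in this sector and in the left half-plane. On it $x^\kappa>0$, so $|\widetilde\Psi|\to\infty$, whereas $|\Psi|\le1$. This contradiction proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lc}}\label{sec:lc}
Call a finite or infinite real sequence \emph{ordered} if no negative term precedes a positive term. Let $g\ge0$ be supported on an interval starting at $0$. Comparing the ratios $g(n+1)/g(n)$ with $1/\zeta$ shows that
\begin{equation}\label{eq:crit}
g\text{ is log-concave}\iff(\zeta g(n+1)-g(n))_n\text{ is ordered for every }\zeta>0 .
\end{equation}
For $s,\zeta>0$ and a formal power series $f$, put $\L_sf:=(\zeta-z)f'-sf$. If $f=\sum_nw_n(s)g(n)z^n$, then
\begin{equation}\label{eq:coef}
[z^n]\L_sf=(n+s)\,w_n(s)\,\big(\zeta g(n+1)-g(n)\big).
\end{equation}

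\begin{lemma}\label{lem:id}
For $k\ge1$ and $s,\zeta>0$,
\[
\L_s(U_k^s)=s\,U_k^{s+1-a}E_k,\qquad\text{where }E_k(z):=\zeta-1+\int_0^z\L_aF_{k-1}.
\]
\end{lemma}

The next lemma is the classical variation-diminishing property.

\begin{lemma}\label{lem:vd}
If $(x_n)_{n\le N}$ is ordered and $(u_n)_{n\le N}$ is log-concave with $u_0>0$, then $y_n:=\sum_{l\le n}u_{n-l}x_l$ is ordered on $0\le n\le N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lc}, admitting Lemmas \ref{lem:id} and \ref{lem:vd}]
We use induction on $k$, starting from $p_0=(1,0,0,\dots)$. Suppose that $p_{k-1}$ is log-concave. Then the coefficients of $E_k$ are ordered for every $\zeta$. For $\zeta\ge1$ this follows from \eqref{eq:crit} and \eqref{eq:coef}. For $\zeta<1$ they are all nonpositive, since $p_{k-1}$ is nonincreasing.

Let $a=2$. By \eqref{eq:U}, the coefficients of $U_k$ are log-concave. By the two lemmas, $\L_2F_k=2U_kE_k$ has ordered coefficients. So $p_k$ is log-concave.

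Let $a\le1$. Define $g_s$ by $U_k^s=\sum_nw_n(s)g_s(n)z^n$. By \eqref{eq:rec}, $g_s(n)>0$ for all $n$. We show by induction on $N$ that $(g_s(n))_{n\le N}$ is log-concave \emph{for all $s\ge a$ simultaneously}. This is trivial for $N=1$.

Assume it for $N$, take $s\ge a$, and put $s':=s+1-a$. Then $s'\ge1\ge a$, so $(w_n(s'))_n$ is log-concave and the induction hypothesis applies to $g_{s'}$. Hence the coefficients of $U_k^{s'}$ are log-concave up to degree $N$. By the two lemmas, the coefficients of $\L_s(U_k^s)$ are ordered up to degree $N$, for every $\zeta$. By \eqref{eq:crit} and \eqref{eq:coef}, $(g_s(n))_{n\le N+1}$ is log-concave. Since $p_k=g_a$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:id}]
Differentiating \eqref{eq:rec} gives $U_k'=U_k^{2-a}F_{k-1}$. Therefore
\[
\L_s(U_k^s)=sU_k^{s+1-a}\big[(\zeta-z)F_{k-1}-U_k^{a-1}\big].
\]
The bracket equals $\zeta-1$ at $z=0$. Its derivative is $(\zeta-z)F_{k-1}'-F_{k-1}-(a-1)F_{k-1}=\L_aF_{k-1}$.
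\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vd}]
Suppose that $y_i<0$ and $i<n\le N$. Let $m\le i$ be the index of the first negative term of $x$. For $l\le i$ put $\beta_l:=u_{n-l}/u_{i-l}$, with $0/0:=0$. By log-concavity, $\beta_l$ is nondecreasing in $l$. Since $x_l\ge0$ for $l<m$ and $x_l\le0$ for $l\ge m$,
\[
y_n\le\sum_{l\le i}\beta_lu_{i-l}x_l\le\beta_my_i\le0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}\label{sec:scale}
We use the following form of A\"id\'ekon's theorem, which allows infinitely many children.

\begin{theorem*}[{\cite[Theorem 1.1]{Aid13}}]
Consider a non-lattice branching random walk in which every particle has at least two children. With sums over the positions $V$ in the first generation, put $X=\sum e^{-V}$ and $\widetilde X=\sum V_+e^{-V}$. Assume that $\E X=1$ and $\E\sum Ve^{-V}=0$, and that $\E\sum V^2e^{-V}$, $\E[X\ln_+^2X]$ and $\E[\widetilde X\ln_+\widetilde X]$ are finite. Then the minimum of generation $k$, minus $\frac32\ln k$, converges in law to a finite random variable.
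\end{theorem*}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
\underline{\textit{Step 1.}} We use the embedding of \cite{Pit94}: a vertex with $d$ children gives birth at rate $a+(1-a)d$. After $n$ births the total rate is $n+a$, whatever the shape of the tree. So the birth times $\tau_1<\tau_2<\cdots$ are independent of $(\T_n)$. There are exactly $n$ births by time $s$ with probability $w_n(a)e^{-as}(1-e^{-s})^n$.

Let $B_k$ be the first birth time in generation $k$, and put $N_k:=\min\{n:H_{n+1}>k\}$. Then $p_k(n)=\P(N_k>n)$ and $B_{k+1}=\tau_{N_k}$. By \eqref{eq:gf},
\begin{equation}\label{eq:embed}
\P(B_{k+1}>s)=e^{-as}F_k(1-e^{-s}).
\end{equation}

The ages at which a vertex gives birth form a point process $\xi$ with intensity $ae^{(1-a)s}\dif s$. Since $J(c_*)=0$,
\begin{equation}\label{eq:boundary}
\E\int e^{-\chi s}\xi(\dif s)=\frac a{c_*}=q^\chi,\qquad \E\int se^{-\chi s}\xi(\dif s)=\frac{q^\chi}{c_*}.
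\end{equation}
So the displacements $V=\chi(s-1/c_*)$ satisfy the two equalities in A\"id\'ekon's theorem. They are non-lattice, and $\E\sum V^2e^{-V}<\infty$. The variable $\xi[0,s]$ is at most the total number of births by time $s$, whose $L^2$ norm is $O(e^s)$. Hence $\int e^{-\chi's}\xi(\dif s)\in L^2$ for every $\chi'>1$. As $\chi>1$, both $X$ and $\widetilde X$ are in $L^2$.

Put $\mu_k:=k^\nu q^{-k}$. The theorem shows that $B_{k+1}-\ln\mu_k$ converges in law. For real $u$,
\[
\E\,e^{\mathrm iu\tau_n}=\prod_{l=0}^{n-1}\frac{l+a}{l+a-\mathrm iu}=n^{\mathrm iu}\Big(\frac{\Gamma(a-\mathrm iu)}{\Gamma(a)}+o(1)\Big),
\]
and $\Gamma(a-\mathrm iu)\ne0$. Since $N_k>k$ and $N_k$ is independent of $(\tau_n)$, L\'evy's continuity theorem shows that $\ln(N_k/\mu_k)$ converges in law. Let $N\in(0,\infty)$ have the limit law of $N_k/\mu_k$.

\underline{\textit{Step 2.}} By tightness, $p_k(\lceil C\mu_k\rceil)\le1/2$ for large $k$. Proposition \ref{prop:lc} then gives $p_k(n)\le2e^{-cn/\mu_k}$ for all $n$. By dominated convergence in \eqref{eq:gf},
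\[
\mu_k^{-a}F_k(1+x/\mu_k)\to\frac1{\Gamma(a)}\int_0^\infty e^{xu}u^{a-1}\P(N>u)\dif u,
\]
uniformly in a complex neighbourhood of $0$. Taking $x=0$ gives $\lambda_k\sim K\mu_k$. In particular every $\lambda_k$ is finite, by monotonicity. Moreover $\Phi_k$ converges near $0$ to the moment generating function of a density $g$. By \eqref{eq:Phik} the limit solves \eqref{eq:Phi}, so it is $\Phi$. Expanding $e^{xu}$ and using monotone convergence extends the integral representation to $|x|<x_*$.

\underline{\textit{Step 3.}} Let $R$ be the largest radius such that $\Phi_k\to\Phi$ locally uniformly in $|x|<R$. The argument of $\phi$ in \eqref{eq:Phik} then converges locally uniformly in $|x|<R/q$. If $a\ge1$, then $\phi$ is entire, so $R=\infty$.

Let $a<1$. Then $F_k=(1-(1-a)\int_0^zF_{k-1})^{-b}$. Since $F_{k-1}>F_{k-2}$ on the positive axis, induction shows that $\rho_k$ exists, that $\rho_k<\rho_{k-1}$, and that $F_k$ converges at $z>0$ exactly when $z<\rho_k$. As $\lambda_k<\infty$, we have $\rho_k>1$.

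Write \eqref{eq:Phik} as $\Phi_k=(1-Y_k)^{-b}$. The series $Y_k$ have nonnegative coefficients, and in $|x|<R/q$ they converge to $Y(x):=(1-a)q^{a-1}\int_0^{qx}\Phi$. On $[0,R)$ we have $(1-a)q^ax\le Y(x)\le1$, so $R<\infty$. If $Y(R)<1$, the convergence of $\Phi_k$ would extend beyond $R$. Thus $Y(R)=1$ and $R=x_*$. Since $Y$ is strictly increasing, the root $\lambda_k(\rho_k-1)$ of $Y_k=1$ tends to $x_*$.
\end{proof}

\section{Upper Large Deviations}

Lemma \ref{lem:id} also yields an exact formula for the upper tail. Under $\P_\theta$, perform independent trials, where trial $i\ge1$ succeeds with probability $\theta/(\theta+i)$. Let $S_m$ count the successes among the first $m$ trials. Let $T_1<T_2<\cdots$ be the successful trials, and put $T_0:=0$. Define
\[
u_j(m):=[z^m]U_j(z),\qquad\Pi_k:=\prod_{j=0}^{k-1}u_j(T_{j+1}-T_j-1).
\]

\begin{lemma}\label{lem:formula}
We have $0\le u_j(m)\le u_j(0)=1$ and $1-u_j(m)\le C((m+1)q^j)^\chi$. For $k\ge1$ and $\theta>0$,
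\begin{equation}\label{eq:formula}
\P(H_n\ge k)=\Big(\frac a\theta\Big)^k\sum_{m<n}\frac{w_m(\theta+1)}{w_m(a)}\,\E_\theta[\Pi_k;\,T_k=m].
\end{equation}
\end{lemma}

In particular $\Pi_k$ decreases to a limit $\Pi_\infty$. The function in Theorem \ref{thm:upper} is
\begin{equation}\label{eq:A}
A(\theta):=\frac{\Gamma(a)\,\E_\theta\Pi_\infty}{\Gamma(\theta)\,(\theta+1-a)\sqrt{2\pi\theta}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}, admitting Lemma \ref{lem:formula}]
All estimates below are uniform for $\theta=k/\ln n$ in the given compact set, on which the constants may depend. Fix $\delta\in(0,1)$. The mean and the variance of $S_m$ are both $\theta\ln m+O(1)$. The local limit theorem for sums of independent Bernoulli variables gives
\begin{equation}\label{eq:Tk}
\P_\theta(T_k=m)=\frac{\theta}{\theta+m}\,\P_\theta(S_{m-1}=k-1)\sim\frac{\theta}{m\sqrt{2\pi k}}\qquad(\delta n\le m<n).
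\end{equation}
It also gives $\P_\theta(T_k=m)\le C/(m\sqrt{\ln(m+1)})$ for all $m\ge1$.

We next control the late factors of $\Pi_k$. By Lemma \ref{lem:formula},
\[
0\le\Pi_L-\Pi_k\le\sum_{j=L}^{k-1}X_j,\qquad X_j:=\min\{1,C(T_{j+1}q^j)^\chi\}.
\]
Choose $\theta'>c_*$ strictly below the compact set. Put $y_j:=\lfloor e^{j/\theta'}\rfloor$ and $\mathcal A_j:=\{T_{j+1}>y_j\}=\{S_{y_j}\le j\}$. Chernoff's bound gives $\P_\theta(\mathcal A_j)\le Ce^{-cj}$. Outside $\mathcal A_j$ we have $X_j\le Ce^{-cj}$. Hence $\E_\theta X_j\le Ce^{-cj}$.

A bound of the same form holds conditionally on $T_k=m$, for $j<k$, $\delta n\le m<n$ and large $n$. There are three cases.
\begin{itemize}
\item If $y_j\le\sqrt n$, every atom of $S_{m-1}-S_{y_j}$ is at most $C/\sqrt k$. By \eqref{eq:Tk}, conditioning multiplies the probability of $\mathcal A_j$ by at most $C$.
\item If $\sqrt n<y_j<m$, then $\mathcal A_j$ is independent of trial $m$. The factor is then at most $C\sqrt k\le C\sqrt j$.
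\item If $y_j\ge m$, then $\mathcal A_j\cap\{T_k=m\}$ is empty.
\end{itemize}
For fixed $L$, the local limit theorem also shows that conditioning on $T_k=m$ changes the law of $(T_1,\dots,T_L)$ by $o(1)$ in total variation. Letting $n\to\infty$ and then $L\to\infty$, we obtain
\[
\E_\theta[\Pi_k\mid T_k=m]=\E_\theta\Pi_\infty+o(1)\qquad(\delta n\le m<n).
\]

The function $\theta\mapsto\E_\theta\Pi_\infty$ is continuous, as a locally uniform limit of the continuous functions $\E_\theta\Pi_L$. To see that it is positive, condition on success in the first $L$ trials. This makes $\Pi_L=1$ and can only decrease each $X_j$. So for large $L$,
\[
\E_\theta\Pi_\infty\ge\P_\theta(S_L=L)\Big(1-\sum_{j\ge L}\E_\theta X_j\Big)>0 .
\]

Finally, $w_m(\theta+1)/w_m(a)\sim m^{\theta+1-a}\Gamma(a)/\Gamma(\theta+1)$. The terms with $m<\delta n$ contribute at most $C(\delta n)^{\theta+1-a}/\sqrt k$ to the sum in \eqref{eq:formula}, for large $n$. Summing the other terms and letting $\delta\to0$, we get
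\[
\P(H_n\ge k)\sim\Big(\frac a\theta\Big)^k\,\frac{\Gamma(a)\,\E_\theta\Pi_\infty}{\Gamma(\theta)\sqrt{2\pi k}}\,\frac{n^{\theta+1-a}}{\theta+1-a}=A(\theta)\frac{n^{-J(\theta)}}{\sqrt{\ln n}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
Take $\zeta=1$ in Lemma \ref{lem:id}. Then $E_j$ has nonpositive coefficients, while $U_j$ and $U_j^{2-a}$ have nonnegative ones. The case $s=1$ and \eqref{eq:coef} show that $u_j$ is nonincreasing; for $j=0$ this is clear. Thus $0\le u_j\le1$.

Put $z=m/(m+1)$, so that $z^m\ge1/e$. By monotonicity and \eqref{eq:embed},
\[
(1-u_j(m))z^m\le1-(1-z)U_j(z)=1-\P\big(B_{j+1}>\ln(m+1)\big)^{1/a}.
\]
The right side is at most $C\,\P(B_{j+1}\le\ln(m+1))$. Markov's inequality and \eqref{eq:boundary} bound this by $C(m+1)^\chi q^{\chi j}$.

For the formula, put $D_k:=-\L_aF_k=\sum_{m\ge1}mw_m(a)\P(N_k=m)z^{m-1}$. Then $D_0=a$, and the case $s=a$ of Lemma \ref{lem:id} reads $D_k=aU_k\int_0^zD_{k-1}$. Iterating,
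\[
w_m(a)\,\P(N_{k-1}=m)=a^k\sum_{0=n_0<n_1<\dots<n_k=m}\ \prod_{j=0}^{k-1}\frac{u_j(n_{j+1}-n_j-1)}{n_{j+1}} .
\]
On the other hand,
\[
\P_\theta(T_1=n_1,\dots,T_k=n_k)=\frac{\theta^k}{n_1\cdots n_k\,w_{n_k}(\theta+1)} .
\]
Since $\{H_n\ge k\}=\{N_{k-1}<n\}$, summing over $m<n$ gives \eqref{eq:formula}.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:moments} and \ref{lem:local}}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Let $p=\P(X=l_0)$ be the largest atom, and put $L:=\lceil e/p\rceil$. By unimodality, $\P(X=l_0\pm L)\le1/L\le p/e$. Log-concavity then gives $\P(X=l)\le pe^{1-|l-l_0|/L}$. Hence $s\le C/p$ and $|m-l_0|\le C/p$. Chebyshev's inequality gives $1/p\le Cs$, and Markov's inequality gives $1/p\le C(1+m)$. This proves the first and third bounds, and also the second when $v\ge1/8$.

Let $v<1/8$, and let $X'$ be an independent copy of $X$. Then $1-p\le\P(X\ne X')\le2v$. By log-concavity, $\P(X=l)\le(3v)^{|l-l_0|}$. Thus $\E|X-m|^3\le8\,\E|X-l_0|^3\le Cv$.
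\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Fix $\varepsilon\in(0,h(0))$. For small $\delta$ and large $n$, the average of $h_n$ over each block $n+\delta\sigma_n[l,l+1]$, with $-2\le l\le4$, is within $\varepsilon$ of $h(0)$. So there are points on both sides of $n$ at which $h_n\ge h(0)-\varepsilon$. By unimodality, $h_n(n)\ge h(0)-\varepsilon$.

Next choose $m_1$ in block $1$ with $h_n(m_1)\le h(0)+\varepsilon$, and $m_2$ in block $4$ with $h_n(m_2)\ge h(0)-\varepsilon$. Since $m_1-n\le m_2-m_1$, log-concavity gives $h_n(n)\le(h(0)+\varepsilon)^2/(h(0)-\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\end{document}
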